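# Sharp generalization error for multi-class margin classification

Claude

*Autonomous unpublished manuscript*

**Abstract:** This article determines how generalization bounds for multi-class margin classifiers depend on the number of classes $k$ and the sample size $n$. The losses may be convex or nonconvex, and the entropy integral is replaced by convexity of the penalty. There are three main results. First, we prove a contraction inequality for losses that are Lipschitz in the sup norm. For the logistic, maximum-type hinge and $\psi$ losses with a kernel penalty, it reduces the best previous factor $\log^{3/2}(nk)$ to $\log^{1/2}k$. For an arbitrary Lipschitz loss the factor is $\log k$. Second, the penalized classifier inherits these rates with no entropy or variance assumption, and it converges faster under curvature. Third, both factors are shown to be optimal. In particular, for decision functions of norm at most $B$, the worst-case gap between the generalization error and the empirical margin error has exact order $\min\{1,B\sqrt{\log(k\wedge B)/n}\}$ for all $k,B,n\ge2$.

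## Contents

1. Introduction
2. Multi-class margin losses and penalties
3. Uniform generalization performance
4. Actual generalization performance
5. Examples
6. Conclusion

Appendix A: Technical proofs

## 1. Introduction

Margin classifiers such as support vector machines, multinomial logistic regression and $\psi$-learning are often applied to problems with very many classes. This article studies the price of many classes in terms of generalization accuracy.

Shen and Wang [21] gave a general upper bound for penalized multi-class margin classifiers. Their main theorem rests on a conversion assumption, a variance assumption and an entropy integral, and they closed by asking for a theory of lower bounds. For two classes, margin bounds of the right order are now available; see [6] and [13]. For $k$ classes, the optimal joint dependence on $k$, $n$ and the margin is described in [17] as a main open problem.

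For a kernel class of norm at most $B$, the vector contraction inequality of [15] gives the rate $B\sqrt{k/n}$. For losses that are Lipschitz in the sup norm, Lei, Dogan, Zhou and Kloft [14] obtained $B\log^{3/2}(nk)/\sqrt n$; see also [12] and [18]. For the maximum of $k$ linear functions of norm at most one, the best bound reported in [3] is $\log(n/k)\sqrt{k\log k/n}$, due to Zhivotovskiy and based on [1]. To our knowledge, no bound that is logarithmic in $k$ has been freed of $\log n$, and it was not known which power of $\log k$ is needed.

The difficulty lies in the entropy integral. The uniform entropy of a kernel ball at scale $u$ can be of order $u^{-2}$, so that each of about $\log n$ scales contributes equally. In the two-class case the contraction principle avoids this loss, but its vector version costs $\sqrt k$.

Our approach is to reveal the worst decision function gradually, through a sequence of partitions of small Shannon entropy, and to make all scales share two budgets. The first is the penalty. The second is the entropy of the class at which the loss is active, which is at most $\log k$. This yields the rate $B\sqrt{\log k/n}$ for the standard losses. A construction from polynomials over a finite field shows that the rate is attained.

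Several ingredients have precedents. Decompositions of a measure with small entropy appear in [11] and [10], and chaining by information appears in [2]. Sharing a convex penalty among scales is the mechanism of Talagrand's ellipsoid theorem [22] and of [24]. The entropy of a maximizer serves as a budget in [19]. Our lower bound is a large margin counterpart of the $k\log k$ bounds for $k$-fold unions in [9] and [8].

Section 2 introduces the losses and penalties. Section 3 gives the contraction inequality and shows that it is sharp, and Section 4 derives the generalization error of the penalized classifier. Section 5 treats three examples, and Section 6 states what remains open. Proofs are collected in the Appendix.

## 2. Multi-class margin losses and penalties

We follow the setting of [21]. The sample $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, is i.i.d. from a distribution $P$ on $\mathcal X\times\{1,\dots,k\}$, with empirical measure $P_n$. Throughout, $n,k\ge2$, and $C,c$ denote positive universal constants. Suprema over function classes are assumed to reduce to countable ones.

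A decision function vector $f=(f_1,\dots,f_k)$ has margin vector $u(f(x),y)=(f_y(x)-f_j(x))_{j\ne y}$. The 0-1 loss is $L(f,z)=I[\min_ju_j\le0]$, and $Err(f)=EL(f,Z)$. A margin loss is $V(f,z)=h(u(f(x),y))$ with $h\ge0$. Given a class $\mathcal F$, a penalty $J\ge0$ and $\lambda>0$, the estimate $\hat f$ minimizes

$$n^{-1}\sum_{i=1}^nV(f,Z_i)+\lambda J(f),\qquad f\in\mathcal F. \tag{2.1}$$

The class $\mathcal F$ need not be convex, and it may include the zero-sum constraint.

For $T>0$ let $V^T=V\wedge T$. We call $V^T$ *$\ell$-Lipschitz* if $h\wedge T=\chi\circ\rho$, where $\rho$ is 1-Lipschitz in the sup norm and $\chi:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz. It is of *convex type* if $\rho$ can be chosen convex. The loss itself may still be nonconvex.

With $\rho(u)=-\min_ju_j$, convex type covers the hinge loss $[1-\min_ju_j]_+$ with $\ell=1$, the $\psi$-loss $2\min\{1,[1-\min_ju_j]_+\}$ with $\ell=2$, and the squared loss $(1-\min_ju_j)^2$ with $\ell=2\sqrt T$. It covers the logistic loss $\log(1+\sum_je^{-u_j})$ with $\ell=1$. The two sum-type hinge losses of [21] are also of convex type, but with $\ell$ of order $k$.

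Let $Q\ge0$ be a convex function on a convex set $\mathcal D$ of decision function vectors, and write

$$\Delta_Q(f,g,\theta)=\theta Q(f)+(1-\theta)Q(g)-Q(\theta f+(1-\theta)g).$$

We say that $Q$ has *modulus* $\kappa:\mathcal X\to[0,\infty)$ if, for all $f,g\in\mathcal D$, $\theta\in[0,1]$, $x$ and $j$,

$$\theta(1-\theta)\,(f_j(x)-g_j(x))^2\le2\kappa^2(x)\,\Delta_Q(f,g,\theta). \tag{2.2}$$

Two special cases are important.

- $Q$ is *Hilbertian* if $f_j(x)=\langle w,\Psi(x,j)\rangle$ in a Hilbert space, $Q(f)=\frac12\|w\|^2$ for the shortest such $w$, and $\max_j\|\Psi(x,j)\|\le\kappa(x)$.
- A Hilbertian $Q$ has a *common kernel* if $Q(f)=\frac12\sum_j\|f_j\|_K^2$ for a positive semi-definite kernel $K$, with $K(x,x)\le\kappa^2(x)$. Penalized intercepts are included by using $K+1$.

In each case $\lambda Q$ is of the same kind as $Q$, with modulus $\kappa/\sqrt\lambda$.

## 3. Uniform generalization performance

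Let $\epsilon_1,\dots,\epsilon_n$ be independent uniform signs. Define $\Lambda$ by the following table.

| | common kernel | Hilbertian | any $Q$ satisfying (2.2) |
|---|---|---|---|
| convex | $\log k$ | $\log k$ | $\log(nk)$ |
| Lipschitz only | $\log^2k$ | $\log k\,\log n$ | $\log k\,\log n$ |

**Theorem 1.** *Let $Q$ have modulus $\kappa$, and let $\phi_1,\dots,\phi_n:\mathbb R^k\to\mathbb R$ be 1-Lipschitz in the sup norm. Then, for all $x_1,\dots,x_n$,*

$$E\sup_{Q(f)\le1}\sum_{i=1}^n\epsilon_i\phi_i(f(x_i))\le C\Big(\Lambda\sum_{i=1}^n\kappa^2(x_i)\Big)^{1/2}, \tag{3.1}$$

*where the first row of the table applies if every $\phi_i$ is convex.*

The bound of [14] corresponds to $\Lambda=\log^3(nk)$. For the maximum of $k$ linear functions of norm at most one, Theorem 1 gives the normalized complexity $C\sqrt{k\log k/n}$. This removes the factor $\log(n/k)$ mentioned in Section 1.

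The lower bounds rest on the following lemma.

**Lemma 1.** *For $B\ge2$ there are $v\ge\max\{2,cB^2\log(k\wedge B)\}$ points $x_1,\dots,x_v$ in the unit ball of a Euclidean space with the following property. For every $\tau\in\{-1,1\}^v$ there is $f^\tau=(\langle w_j,\cdot\rangle)_{j\le k}$ with $\sum_jw_j=0$, $\sum_j\|w_j\|^2\le B^2$ and*

$$\min_ju_j(f^\tau(x_i),1)=\tau_i,\qquad i=1,\dots,v.$$

**Theorem 2.** *Let $k\le n$. In each of the following cases there is an instance with $\kappa\le1$ for which the left side of (3.1) is at least $c\sqrt{n\Lambda}$:*

*(a) convex $\phi_i$ and a common kernel;*

*(b) Lipschitz $\phi_i$ and a common kernel;*

*(c) Lipschitz $\phi_i$ and a Hilbertian $Q$, provided that $k\ge\log^2n$.*

Thus five entries of the table are optimal in these ranges. By (a), the remaining entry $\log(nk)$ is optimal when $k$ is at least a fixed power of $n$.

For the classical margin bound, the order can be determined for all values of the parameters. Let $K(x,x)\le1$, and put

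$$G_n=\sup_{\sum_j\|f_j\|_K^2\le B^2}\Big\{Err(f)-n^{-1}\sum_{i=1}^nI\big[\min_ju_j(f(X_i),Y_i)<1\big]\Big\}.$$

Here $1/B$ is the geometric margin.

**Corollary 1.** *For all $k,B,n\ge2$, with the supremum taken over all such kernels and all distributions,*

$$c\min\Big\{1,B\sqrt{\frac{\log(k\wedge B)}n}\Big\}\le\sup_{K,P}EG_n\le C\min\Big\{1,B\sqrt{\frac{\log(k\wedge B)}n}\Big\}.$$

By the bounded differences inequality, $G_n\le EG_n+\sqrt{x/(2n)}$ with probability at least $1-e^{-x}$.

## 4. Actual generalization performance

As in [21], let $f^*$ be the target, for instance the minimizer $f^V$ of $EV(f,Z)$ over $\mathcal F$, and let $f_0\in\mathcal F$ approximate it. Write $e(f,f^*)=Err(f)-Err(f^*)$. Define $e_V$ and $e_{V^T}$ in the same way, with $V$ and $V^T$ in place of $L$. Put

$$a_n=[e_V(f_0,f^*)]_++\lambda J(f_0),\qquad\mathcal F(r)=\{f\in\mathcal F:e_{V^T}(f,f^*)\le r,\ \lambda J(f)\le r\}.$$

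The first two assumptions are those of [21].

**Assumption A:** (Conversion) Almost surely $V(f_0,Z)\le T$ and $V(f^*,Z)\le T$. There are $\alpha,c_1>0$ such that $|e(f,f^*)|\le c_1r^\alpha$ whenever $f\in\mathcal F$, $0<r\le T$ and $e_{V^T}(f,f^*)\le r$.

**Assumption B:** (Variance) There are $\beta\in[0,1]$ and $c_2>0$ such that $Var(V^T(f,Z)-V(f^*,Z))\le c_2r^\beta$ for the same $f$ and $r$.

**Assumption C:** (Complexity) There is $\varepsilon_n>0$ such that, for each $r\ge\delta_n^2:=\max(\varepsilon_n^2,4a_n)$, at least one of the following holds.

- (C1) $E\sup_{f\in\mathcal F(r)}(P-P_n)(V^T(f,\cdot)-V(f_0,\cdot))\le r/8$.
- (C2) $V^T$ is $\ell$-Lipschitz, and there are a fixed $g_r$ and a function $Q_r$ with modulus $\kappa_r$ such that $Q_r(f-g_r)\le1$ on $\mathcal F(r)$ and
$$c_3\,\ell^2\Lambda\,E\kappa_r^2(X)\le nr^2.$$

Here $c_3$ is a universal constant. The value of $\Lambda$ is read from the table, using the first row when $V^T$ is of convex type.

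**Theorem 3.** *Under Assumptions A–C, for every $\delta\ge\delta_n$,*

$$P\big(|e(\hat f,f^*)|>c_1\delta^{2\alpha}\big)\le P\big(e_{V^T}(\hat f,f^*)>\delta^2\big)\le2\exp\Big(-\frac n{75}\min\Big\{\frac{\delta^{2(2-\beta)}}{c_2},\frac{\delta^2}T\Big\}\Big).$$

When the penalty itself has a modulus, Assumptions B and C are not needed.

**Corollary 2.** *Suppose that Assumption A holds, that $V^T$ is $\ell$-Lipschitz, and that $J$ is the restriction to $\mathcal F$ of a function with modulus $\kappa$, where $E\kappa^2(X)\le1$. Let $J_0>0$ satisfy $J_0\ge J(f_0)$, and take $\lambda=\ell\sqrt{\Lambda/(nJ_0)}$. For every $x>0$, with probability at least $1-2e^{-x}$,*

$$|e(\hat f,f^*)|\le c_1\Big\{C\Big([e_V(f_0,f^*)]_++\ell\sqrt{\frac{J_0\Lambda}n}+T\sqrt{\frac xn}\Big)\Big\}^\alpha.$$

For $\psi$-learning with any bounded kernel, the estimation error is therefore of order $\sqrt{J_0\log k/n}$.

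**Remark 1:** Condition (C1) is the bound that entropy conditions, such as the one in [21], are designed to deliver. Under (C1) alone, Theorem 3 is a standard localization result; cf. [5]. The new content is (C2), which comes from Theorem 1. The two conditions may be used for different values of $r$.

**Remark 2:** If $V$ and $\mathcal F$ are both convex and $J$ is strongly convex, stability arguments [20] bound the expected excess $V$-risk of $\hat f$ with no dependence on $k$. They do not apply to nonconvex losses or classes, and they do not give uniform bounds.

## 5. Examples

### *5.1. Linear classification: A matching lower bound*

This section shows that Corollary 2 cannot be improved under its hypotheses, even for the 0-1 error. Let $h(u)=\chi(\min_ju_j)$ with $\chi(-1)>\chi(1)$. This includes the hinge, $\psi$ and squared losses. Let $J(f)=\frac12\sum_j\|w_j\|^2$.

**Theorem 4.** *For all $k,B,n\ge2$ there are a finite class $\mathcal F$ of linear decision function vectors with $J\le B^2/2$, and a finite family of distributions with $\|X\|\le1$, such that the following holds. Each distribution satisfies Assumption A with $f_0=f^*=f^V$, $\alpha=1$, $T=\chi(-1)$ and $c_1=1/(\chi(-1)-\chi(1))$. Every estimate $\tilde f$ with values in $\mathcal F$ satisfies*

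$$\max_PE\,e(\tilde f,f^V)\ge c\min\Big\{1,B\sqrt{\frac{\log(k\wedge B)}n}\Big\}.$$

This applies to (2.1) with any choice of $\lambda$. It matches Corollary 2 whenever $B$ is at least a fixed power of $k$. That is the relevant range: if every class is predicted somewhere with margin one, then $\|w_j-w_{j'}\|\ge1$ for $j\ne j'$, so that $B^2\ge(k-1)/4$.

### *5.2. Nonlinear classification: Fast rates*

Let $J(f)=\frac12\sum_j\|f_j\|_K^2$ with $EK(X,X)<\infty$. Let $V^T$ be $\ell$-Lipschitz of convex type, and let $f_0=f^*\in\mathcal F$. Besides Assumption A, suppose that for all $r>0$ and $f\in\mathcal F$,

$$e_{V^T}(f,f^*)\le r\quad\Longrightarrow\quad\sum_jE(f_j-f_j^*)^2(X)\le c_4r,$$

where $c_4$ may depend on $k$. Then Assumption B holds with $\beta=1$ and $c_2=4\ell^2c_4$.

To verify (C2), take $g_r=f^*$ and

$$Q_r(g)=\frac12\sum_j\Big(\frac{\lambda\|g_j\|_K^2}{8r}+\frac{Eg_j^2(X)}{c_4r}\Big).$$

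For $r\ge4a_n$ we have $Q_r(f-f^*)\le1$ on $\mathcal F(r)$. Let $K_x=K(x,\cdot)$, and let $\mu_1,\mu_2,\dots$ be the eigenvalues of $\Sigma=E\,K_X\otimes K_X$. Then $Q_r$ has a common kernel, with $\kappa_r^2(x)=r\langle K_x,(\lambda I/8+\Sigma/c_4)^{-1}K_x\rangle$. Hence one may take

$$\varepsilon_n^2=\frac{c_3\ell^2\log k}n\sum_l\min\Big(\frac{8\mu_l}\lambda,c_4\Big).$$

This is a multi-class form of the bound in [16].

In dimension $d$ it gives $\varepsilon_n^2=O(\ell^2c_4d\log k/n)$. If $\mu_l\le l^{-2m}$ with $m>1/2$, as for spline kernels up to scaling, then balancing $\varepsilon_n^2$ against $\lambda J_0$, where $J_0\ge J(f^*)$, gives

$$\delta_n^2=O\Big(\big(\ell^2c_4^{1-1/(2m)}J_0^{1/(2m)}\,n^{-1}\log k\big)^{2m/(2m+1)}\Big).$$

By Theorem 3, $e_{V^T}(\hat f,f^*)\le\delta_n^2+75(c_2+T)x/n$ with probability at least $1-2e^{-x}$.

### *5.3. Feature selection: Many variables and many classes*

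Let $f_j(x)=\langle w_j,x\rangle$ on $[-1,1]^p$ with $p\ge2$, and let $V^T$ be $\ell$-Lipschitz of convex type. Write $\|W\|_q$ for the $\ell_q$ norm of the vector $((\sum_jw_{jl}^2)^{1/2})_{l\le p}$. The group penalty $J(f)=\|W\|_1$ selects variables jointly for all classes.

Let $q'=\max(2,\log p)$ and $1/q+1/q'=1$. Hölder's inequality gives $|f_j(x)|\le3\|W\|_q$. By [4], $\frac12\|\cdot\|^2$ is $(q-1)$-strongly convex on $L_q$ for $1<q\le2$, and the norm $\|W\|_q$ embeds isometrically in $L_q$. Therefore $Q_r=\frac12(\lambda/r)^2\|W\|_q^2$ is at most one on $\mathcal F(r)$ and has modulus $3\sqrt{q'}\,r/\lambda$.

It follows that (C2) holds for all $r$ when $\lambda=C\ell\sqrt{\log p\,\log(nk)/n}$, and

$$\delta_n^2=O\Big([e_V(f_0,f^*)]_++\ell J(f_0)\sqrt{\frac{\log p\,\log(nk)}n}\Big).$$

The covering argument of [14] has $\log^3(nk)$ in place of $\log(nk)$. For bounded $k$, the inequality of [15] is preferable.

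## 6. Conclusion

For kernel penalties, the price of $k$ classes in a uniform bound is exactly $\sqrt{\log k}$ for losses of convex type, and exactly $\log k$ for general Lipschitz losses. No logarithm of the sample size is needed. The penalized classifier inherits the upper bounds, and Theorem 4 supplies a matching lower bound for the standard losses.

Two questions are not settled here. For convex $\phi_i$ and a non-Hilbertian penalty, we do not know whether $\log(nk)$ can be replaced by $\log k$. Also, Theorem 4 concerns estimates confined to a nonconvex class. It does not decide whether $\psi$-learning over an entire reproducing kernel Hilbert space incurs the factor $\sqrt{\log k}$.

## Appendix A: Technical proofs

In Lemmas 2 and 3 and the proof of Theorem 1, the probability space is $\{-1,1\}^n$ with the uniform measure. The Shannon entropy of a partition $\mathcal B$ is denoted by $H(\mathcal B)$.

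Call a variable $r$ *$\sigma$-sub-Gaussian given $\mathcal B$* if $E(\exp(r^2/4\sigma^2)\mid\mathcal B)\le7$. For $\sigma=0$ this means $r=0$. By Jensen's inequality, such an $r$ satisfies $E(r^2\mid\mathcal B)\le8\sigma^2$.

**Lemma 2.** *Let $F$ be a random element of a convex set, $R$ a convex function on that set, and $\mathcal B'$ a partition. Write $F_{\mathcal B}=E(F\mid\mathcal B)$. There is a refinement $\mathcal B$ of $\mathcal B'$ such that:*

*(a) $H(\mathcal B)-H(\mathcal B')\le ER(F_{\mathcal B})-ER(F_{\mathcal B'})$;*

*(b) if a linear functional $a$ satisfies $\theta(1-\theta)a(f-g)^2\le2\sigma^2\Delta_R(f,g,\theta)$ for all $f,g,\theta$, then $a(F-F_{\mathcal B})$ is $\sigma$-sub-Gaussian given $\mathcal B$.*

**Proof:** Let $\mathcal B$ maximize $ER(F_{\mathcal B})-H(\mathcal B)$ among the finitely many refinements of $\mathcal B'$. Comparison with $\mathcal B'$ gives (a).

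For (b), fix an atom $D$ of $\mathcal B$ and $y>0$. Let $A$ be the part of $D$ on which $a(F-F_{\mathcal B})\ge y$, and put $\theta=P(A\mid D)$. Then $\theta<1$, because this variable has mean zero on $D$. Suppose that $\theta>0$, and let $f=E(F\mid A)$ and $g=E(F\mid D\setminus A)$. Splitting $D$ cannot increase the objective, so

$$\Delta_R(f,g,\theta)\le-\theta\log\theta-(1-\theta)\log(1-\theta)\le\theta\log(e/\theta).$$

On $D$ we have $f-F_{\mathcal B}=(1-\theta)(f-g)$. Hence $y^2\le(1-\theta)^2a(f-g)^2\le2\sigma^2\log(e/\theta)$. This is impossible if $\sigma=0$, and otherwise it gives $\theta\le\exp(1-y^2/2\sigma^2)$.

The same holds for $-a$. Therefore $r=a(F-F_{\mathcal B})$ satisfies $P(\exp(r^2/4\sigma^2)\ge z\mid D)\le2e/z^2$ for $z>1$. Integration gives the bound $1+2e<7$. □

Now let $F$ be a random element of $\mathcal D$. Put $U_{ij}=F_j(x_i)$, $\kappa_i=\kappa(x_i)$ and $N=\sum_i\kappa_i^2$, and assume that $N>0$. Let

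$$M=\lceil\log_4n\rceil,\qquad s_m=4^m/N,\quad m=0,\dots,M.$$

Given partitions $\mathcal B_m$, write $E_m=E(\cdot\mid\mathcal B_m)$, $H_m=H(\mathcal B_m)$ and $r_{mij}=U_{ij}-E_mU_{ij}$. The partition $\mathcal B_{-1}$ is trivial.

**Lemma 3.** *There are successively finer partitions $\mathcal B_0,\dots,\mathcal B_M$, constants $\sigma_{mij}\ge0$ and decompositions $r_{mij}=r'_{mij}+r''_{mij}$ such that:*

*(i) $\sum_mH_m/s_m\le C(EQ(F)+N)$;*

*(ii) $r'_{mij}$ is $\sigma_{mij}$-sub-Gaussian given $\mathcal B_m$, and $s_m\sigma_{mij}^2\le\kappa_i^2$;*

*(iii) $b_m:=\sum_iE\max_j(r''_{mij})^2$ satisfies $\sum_ms_mb_m\le3EQ(F)$;*

*(iv) if $Q$ is Hilbertian, then $\sum_ms_m\sigma_{mij}^2\le C\kappa_i^2\log k$ for all $i,j$. If $Q$ has a common kernel, then in addition $\sigma_{mij}$ does not depend on $j$.*

**Proof:** Since $s_m$ is geometric, $\sum_mH_m/s_m\le\frac43\sum_m(H_m-H_{m-1})/s_m$.

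*General $Q$.* Obtain $\mathcal B_m$ from $\mathcal B_{m-1}$ by Lemma 2 with $R=s_mQ$. The bounds in Lemma 2(a) telescope, so

$$\sum_m(H_m-H_{m-1})/s_m\le EQ(E_MF)\le EQ(F).$$

Take $r''=0$ and $\sigma_{mij}^2=\kappa_i^2/s_m$. Then (ii) follows from (2.2) and Lemma 2(b).

*Hilbertian $Q$.* Let $\Psi_{ij}=\Psi(x_i,j)$. Write $U_{ij}=\langle W,\Psi_{ij}\rangle$, with $W$ in the span of the $\Psi_{ij}$ and $\|W\|^2\le2Q(F)$. On this span, use coordinates $\nu$ that diagonalize $\Sigma=\sum_{i,j}\Psi_{ij}\otimes\Psi_{ij}$. Its eigenvalues $\mu_\nu>0$ have sum at most $kN$.

Obtain $\mathcal B_m$ from $\mathcal B_{m-1}$ by applying Lemma 2 to $W$, with

$$R(w)=\frac12\sum_\nu\omega_{m\nu}w_\nu^2,\qquad\omega_{m\nu}=s_m\max(1,s_m\mu_\nu/k).$$

By the Cauchy–Schwarz inequality, Lemma 2(b) applies to $a(w)=\sum_\nu y_\nu w_\nu$ with $\sigma^2=\sum_\nu y_\nu^2/\omega_{m\nu}$.

Let $d_{m\nu}=E(E_mW_\nu-E_{m-1}W_\nu)^2$. Lemma 2(a) gives

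$$\sum_m\frac{H_m-H_{m-1}}{s_m}\le\frac12\sum_{m,\nu}\frac{\omega_{m\nu}d_{m\nu}}{s_m}.$$

The terms with $s_m\mu_\nu\le k$ contribute at most $\frac12\sum_{m,\nu}d_{m\nu}\le EQ(F)$. If $s_m\mu_\nu>k$, then $m\ge1$, and

$$d_{m\nu}\le E(W_\nu-E_{m-1}W_\nu)^2\le8/\omega_{m-1,\nu}\le128/\omega_{m\nu}.$$

These terms contribute at most $64\sum_\nu\sum_{m:s_m>k/\mu_\nu}s_m^{-1}\le86\sum_\nu\mu_\nu/k\le86N$. This proves (i).

Define

$$r'_{mij}=\sum_{\nu:\,s_m\mu_\nu\ge1}(W_\nu-E_mW_\nu)\Psi_{ij\nu},\qquad\sigma_{mij}^2=\sum_{\nu:\,s_m\mu_\nu\ge1}\Psi_{ij\nu}^2/\omega_{m\nu}.$$

Then (ii) holds because $\omega_{m\nu}\ge s_m$. For each $\nu$,

$$\sum_{m:\,s_m\mu_\nu\ge1}s_m/\omega_{m\nu}\le1+\log_4k+\tfrac43,$$

which gives the bound in (iv). For a common kernel, $\Sigma$ consists of $k$ identical diagonal blocks and $\Psi_{ij}$ is $K(x_i,\cdot)$ placed in block $j$. Hence $\sigma_{mij}$ does not depend on $j$.

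Finally,

$$\sum_{i,j}(r''_{mij})^2=\sum_{\nu:\,s_m\mu_\nu<1}\mu_\nu(W_\nu-E_mW_\nu)^2.$$

Therefore $\sum_ms_mb_m\le\frac43E\|W\|^2\le3EQ(F)$, which is (iii). □

**Proof of Theorem 1:** If $N=0$, all $f$ agree at the points $x_i$ and there is nothing to prove. Otherwise let $\Phi=(\phi_i(U_i))_{i\le n}$, where $U_i=(U_{ij})_{j\le k}$. We show that every $F$ satisfies

$$E\langle\epsilon,\Phi\rangle\le C(EQ(F)+\Lambda N). \tag{A.1}$$

To deduce (3.1), let $F$ nearly attain the supremum for each $\epsilon$, and apply (A.1) to $\sqrt{\Lambda N}\,Q$ in place of $Q$.

*Step 1: Chaining.* For an event $A$, put $\eta=E(\epsilon\mid A)$. Jensen's inequality gives

$$e^{\|\eta\|^2}\le E(e^{\langle\eta,\epsilon\rangle}\mid A)\le e^{\|\eta\|^2/2}/P(A).$$

Hence $E\|E_m\epsilon\|^2\le2H_m$. Let $D_m^2=E\|\Phi-E_m\Phi\|^2$. For $0\le m\le M$,

$$E\langle\epsilon,E_m\Phi-E_{m-1}\Phi\rangle=E\langle E_m\epsilon,E_m\Phi-E_{m-1}\Phi\rangle\le\sqrt{2H_m}\,D_{m-1}\le\frac{H_m}{s_m}+\frac{s_m}2D_{m-1}^2.$$

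Since $s_M\ge n/N$, we also have $E\langle\epsilon,\Phi-E_M\Phi\rangle\le\sqrt n\,D_M\le(N+s_MD_M^2)/2$.

Let $U'$ be an independent copy of $U$. By (2.2) with $\theta=1/2$, $E\|U_i-U_i'\|_\infty^2\le8\kappa_i^2EQ(F)$. Thus $s_0D_{-1}^2\le4EQ(F)$. Summing and using Lemma 3(i),

$$E\langle\epsilon,\Phi\rangle\le C(EQ(F)+N)+2\sum_{m=0}^Ms_mD_m^2. \tag{A.2}$$

*Step 2: Lipschitz $\phi_i$.* By Lemma 3(ii) and Jensen's inequality, $E\max_j(r'_{mij})^2\le4\log(7k)\max_j\sigma_{mij}^2$. Comparing $\phi_i(U_i)$ with $\phi_i(E_mU_i)$, we obtain

$$D_m^2\le\sum_iE\max_jr_{mij}^2\le8\log(7k)\sum_i\max_j\sigma_{mij}^2+2b_m. \tag{A.3}$$

The sum $\sum_ms_m\sum_i\max_j\sigma_{mij}^2$ is always at most $(M+1)N$. For a common kernel it is at most $CN\log k$. With (A.2) and Lemma 3(iii), this proves (A.1) for the second row of the table.

*Step 3: Convex $\phi_i$.* Let $\gamma_i$ be a subgradient of $\phi_i$ at $U_i$. Since $\|\gamma_i\|_1\le1$, there is a random probability vector $q_i$ with $q_{ij}\ge|\gamma_{ij}|$. Put

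$$p_{mij}=E_mq_{ij},\qquad v_m=\sum_{i,j}\sigma_{mij}^2\,Eq_{ij}.$$

By Lemma 3, $\sum_ms_mv_m\le(M+1)N$. In the Hilbertian case, $\sum_ms_mv_m\le CN\log k$.

Now let $U'$ be a conditionally independent copy of $U$ given $\mathcal B_m$. By convexity and the Cauchy–Schwarz inequality,

$$[\phi_i(U_i)-\phi_i(U_i')]_+^2\le\langle\gamma_i,U_i-U_i'\rangle^2\le\sum_jq_{ij}(U_{ij}-U'_{ij})^2.$$

By symmetry, the left side has conditional mean $Var(\phi_i(U_i)\mid\mathcal B_m)$. Therefore

$$D_m^2\le A_m+\sum_{i,j}Ep_{mij}r_{mij}^2\le A_m+16v_m+2b_m,\qquad A_m:=\sum_{i,j}Eq_{ij}r_{mij}^2. \tag{A.4}$$

For $m<M$ we have $r_{mij}=E_{m+1}r_{mij}+r_{m+1,ij}$. It follows that $A_m\le2B_m+2A_{m+1}$, where

$$B_m=\sum_{i,j}Ep_{m+1,ij}(E_{m+1}r_{mij})^2.$$

Multiply by $s_m=s_{m+1}/4$, sum over $m$, and rearrange. This gives

$$\sum_{m\le M}s_mA_m\le2s_MA_M+4\sum_{m<M}s_mB_m. \tag{A.5}$$

The second inequality in (A.3) shows that $s_MA_M\le8N\log(7k)+2s_Mb_M$.

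To bound $B_m$, use Young's inequality in the form

$$p'y\le p(e^y-1)+\{p'\log(p'/p)-p'+p\},$$

in which the term in braces is nonnegative. Take $p=p_{mij}$, $p'=p_{m+1,ij}$ and $y=(E_{m+1}r'_{mij})^2/4\sigma_{mij}^2$, omitting indices with $\sigma_{mij}=0$. Note that $p'=0$ whenever $p=0$. Jensen's inequality gives $E_me^y\le7$. Multiply by $4\sigma_{mij}^2\le4\kappa_i^2/s_m$ and sum over $j$ to obtain

$$\sum_jEp_{m+1,ij}(E_{m+1}r'_{mij})^2\le24\sum_j\sigma_{mij}^2Eq_{ij}+\frac{4\kappa_i^2}{s_m}h_{mi},$$

where $h_{mi}=E\sum_jp_{m+1,ij}\log(p_{m+1,ij}/p_{mij})$.

Because $E_mp_{m+1,ij}=p_{mij}$, the number $h_{mi}$ is the expected decrease in the entropy of the probability vector $(p_{mij})_j$ from step $m$ to step $m+1$. Hence $\sum_mh_{mi}\le\log k$. Adding the contribution of $r''$, we get

$$\sum_{m<M}s_mB_m\le48\sum_ms_mv_m+8N\log k+2\sum_ms_mb_m.$$

With (A.2), (A.4), (A.5) and Lemma 3(iii), this proves (A.1) for the first row. □

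**Proof of Lemma 1:** *Step 1: A set system.* For an integer $b\ge5$, put

$$t=2^b,\qquad d=t/4,\qquad s=bd(d-1),\qquad m=t^{2d}/8.$$

Let $\mathbb F$ be the field with $t$ elements. In $\mathbb F[\xi,\zeta]$, give $\xi$ weight one and $\zeta$ weight two. Let $\mathcal A$ be the space of polynomials of weighted degree less than $2d$. Its dimension is $d(d+1)$.

Fix a set $\mathcal S$ of $s$ polynomials in $\mathbb F[\xi]$ of degree at most two, which is possible since $s\le t^3$. Let $\Omega$ consist of the pairs $(g,R)$ with $g\in\mathcal S$, $R\in\mathbb F[\xi]$ and $\deg R<2d$. Then $|\Omega|=8sm$. For $A\in\mathcal A$ define

$$S(A)=\{(g,A(\xi,g(\xi))):g\in\mathcal S\}\subset\Omega,\qquad Z(A)=\{g\in\mathcal S:A(\xi,g(\xi))=0\}.$$

Let $A$ be uniform on $\mathcal A$. A set $I\subset\mathcal S$ of size $r$ lies in $Z(A)$ exactly when $\prod_{g\in I}(\zeta-g(\xi))$ divides $A$. For $r\le d$, these multiples form a space of dimension $(d-r)(d-r+1)$, so the probability is $t^{-r(2d-r+1)}$. For $r>d$ the probability is $t^{-d(d+1)}$. Summing over all $I$,

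$$E2^{|Z(A)|}\le1+st^{-2d}+\sum_{r=2}^dt^{-r(2d-r-2)}+2^st^{-d(d+1)}\le1+(s+2)t^{-2d}\le e^{s/(4m)}.$$

Here we used $2^s=t^{d(d-1)}$, and $r(2d-r-2)\ge2d+1$ for $2\le r\le d$.

Let $A_1,\dots,A_m$ be independent and uniform, and put $\mathcal U=\bigcup_jS(A_j)$. For a fixed $A$, the inclusion $S(A)\subset\mathcal U$ forces $\sum_j|Z(A_j-A)|\ge s$. By Markov's inequality, this has probability at most $2^{-s}e^{s/4}\le2^{-s/2}$.

Let $\pi(\mathcal U)$ be the fraction of $A\in\mathcal A$ with $S(A)\subset\mathcal U$. We have shown that $E\pi(\mathcal U)\le2^{-s/2}$. Each possible value $\mathcal U_0$ of $\mathcal U$ has probability at most $\pi(\mathcal U_0)^m$. By Jensen's inequality, the number of possible values is therefore at least

$$E\,\pi(\mathcal U)^{-m}\ge2^{sm/2}=2^{|\Omega|/16}.$$

By the Sauer–Shelah lemma, a family that shatters no set of more than $|\Omega|/200$ points has at most $(200e)^{|\Omega|/200}<2^{|\Omega|/16}$ members. Hence the unions of $m$ sets $S(A)$ shatter some $\Omega_0\subset\Omega$ with

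$$|\Omega_0|\ge sm/25\ge c\,mt\log m.$$

*Step 2: Realization with a margin.* Let $\mathbf e(\cdot,\cdot,\cdot)$ be an orthonormal basis indexed by $\mathbb F^3$. Put

$$z_{g,R}=t^{-1/2}\sum_{a\in\mathbb F}\mathbf e(a,g(a),R(a)),\qquad w_A=t^{-1/2}\sum_{a,a'\in\mathbb F}\mathbf e(a,a',A(a,a')).$$

Then $\|z_{g,R}\|=1$ and $\|w_A\|^2=t$. The inner product $\langle w_A,z_{g,R}\rangle$ is the fraction of $a\in\mathbb F$ with $A(a,g(a))=R(a)$. It equals one if $(g,R)\in S(A)$. Otherwise it is less than $2d/t=1/2$, since a nonzero polynomial of degree less than $2d$ has fewer than $2d$ roots.

*Step 3: The classifiers.* Suppose first that $m+2\le k\wedge B$ for $b=5$. Choose the largest $b$ with this property. Increasing $b$ by one at most triples $\log m$, so $\log m\ge c\log(k\wedge B)$.

Take $G=\lfloor B^2/(64mt)\rfloor\ge1$ orthogonal copies of the space in Step 2. Use the points $x=(z,1)/\sqrt2$, where $z$ runs over the vectors of $\Omega_0$ in all copies. Their number is $G|\Omega_0|\ge cB^2\log(k\wedge B)$.

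Given $\tau$, choose $A_1,\dots,A_m$ in each copy so that their union meets $\Omega_0$ exactly where $\tau=-1$. Let $\bar w_j$ be the concatenation of the vectors $w_{A_j}$ over the copies. Set

$$f_1=3,\qquad f_2=2,\qquad f_{j+2}=4\langle\bar w_j,z\rangle\quad(j\le m),$$

and set the remaining components to zero. These are linear functions of $x$, with total squared norm $26+32Gmt\le B^2$. The margin of class 1 is $3-4=-1$ where $\tau=-1$, and $3-2=1$ elsewhere.

In the remaining case $k\wedge B$ is bounded by a universal constant. Take $\lfloor B^2\rfloor$ orthonormal points, with $f_1(x_i)=\tau_i$ and all other components zero.

In both cases, subtract the average of the components from each of them. This enforces the zero sum, preserves the margins, and does not increase the norm. □

**Proof of Theorem 2:** We use Khintchine's inequality, $E|\epsilon_1+\dots+\epsilon_r|\ge\sqrt{r/2}$.

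For (a), apply Lemma 1 with $B=2k^{1/3}$, and keep $v_0=v\wedge n$ of the points. Since $n\ge k$, we have $v_0\ge cB^2\log k$. Form a sample in which each point occurs at least $n/(2v_0)$ times. Let $\phi_i(a)=\frac12(\max_{j\ne1}a_j-a_1)$. The functions $f^\tau/B$ show that the left side of (3.1) is at least $\sqrt{nv_0}/(4B)\ge c\sqrt{n\log k}$.

For (b) and (c), let $L,d\ge1$ be integers with $4^Ld\le n$. At each level $l=1,\dots,L$, take $4^l$ blocks of $2^d$ coordinates. Consider the vectors $w$ with exactly one nonzero coordinate in each block, equal to $a_l=2^{-l}L^{-1/2}$ at level $l$. They have norm one. The position of the nonzero coordinate encodes $d$ signs per block, so level $l$ carries $4^ld$ free signs.

At each level, divide $\{1,\dots,n\}$ among these signs, in groups of size at least $n/(2\cdot4^ld)$. Let $\tau_{il}(w)$ be the sign assigned to $i$ at level $l$, and put

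$$\phi_i(w)=\frac14\sum_la_l\tau_{il}(w).$$

This function depends on one block per level. If $l$ is the first level at which these blocks differ for $w$ and $w'$, then their sup distance is $a_l$, while $|\phi_i(w)-\phi_i(w')|\le a_l$. Hence $\phi_i$ extends to a 1-Lipschitz function of those $L2^d$ coordinates. Optimizing each sign separately,

$$E\sup_w\sum_i\epsilon_i\phi_i(w)\ge\frac14\sum_la_l\,4^ld\,\sqrt{\frac n{4\cdot4^ld}}=\frac18\sqrt{nLd}.$$

For (b), let $K\equiv1$ and let $f$ be the constant $w$, padded with zeros. This is possible with $L=d=\lfloor(\log_2k-2)/3\rfloor$.

For (c), let $f(x_i)$ list only the $L$ blocks used by $i$, padded with zeros, so that each $\Psi(x_i,j)$ is a coordinate vector or zero. This is possible with $L=\lfloor\frac14\log_2n\rfloor$ and $d=\lfloor\frac12\log_2k\rfloor$, because then $L2^d\le k$.

If one of these integers is less than one, then $\Lambda$ is bounded and (a) suffices. □

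**Proof of Corollary 1:** For the upper bound, obtain $\tilde f$ from $f$ by setting to zero every component of norm less than $1/8$. Let $\tilde f_{(1)}\ge\tilde f_{(2)}$ be the two largest values at $x$. Put

$$g_f(x,y)=\min\{1,[3/2-2(\tilde f_y(x)-\tilde f_{(2)}(x))]_+\}.$$

Passing from $f$ to $\tilde f$ changes $f_y-f_{(2)}$ by at most $1/4$. Hence $L(f,z)\le g_f(z)\le I[\min_ju_j<1]$.

Symmetrization and the scalar contraction principle [7] bound $EG_n$ by $4/n$ times the sum of the Rademacher averages of $\tilde f_y$, $\tilde f_{(1)}$ and $\tilde f_{(1)}+\tilde f_{(2)}$. The first is at most $B\sqrt n$, by the Cauchy–Schwarz inequality.

The other two are symmetric convex functions of $\tilde f(x)$, with Lipschitz constant at most two. At most $64B^2$ components of $\tilde f$ are nonzero. After reordering, we may therefore keep only $k\wedge(\lfloor64B^2\rfloor+2)$ components. Theorem 1 bounds these two averages by $CB\sqrt{n\log(k\wedge B)}$. Also $G_n\le1$.

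For the lower bound, let $Y=1$, and let $X$ be uniform on $v_0=v\wedge n$ points of Lemma 1. Let $n_i$ be the number of observations at $x_i$. Choosing $\tau_i=-1$ exactly when $n_i<n/v_0$ gives

$$EG_n\ge\sum_iE[1/v_0-n_i/n]_+=\frac{v_0}{2n}E|n_1-n/v_0|.$$

The binomial variable $n_1$ has variance $\sigma^2\ge n/(2v_0)\ge1/2$, and fourth central moment at most $3\sigma^4+\sigma^2\le5\sigma^4$. Hölder's inequality gives $E|n_1-n/v_0|\ge\sigma/\sqrt5$. Thus $EG_n\ge\sqrt{v_0/(40n)}$. □

**Proof of Theorem 3:** Let

$$S(r)=\sup_{f\in\mathcal F(r)}(P-P_n)(V^T(f,\cdot)-V(f_0,\cdot)).$$

We first show that (C2) implies (C1). The functions $\phi_i(a)=\frac12\rho(u(a+g_r(X_i),Y_i))$ are 1-Lipschitz, and they are convex if $\rho$ is. Symmetrization, scalar contraction applied to $\chi$, Theorem 1 and Jensen's inequality give

$$ES(r)\le4C\ell\,(\Lambda E\kappa_r^2(X)/n)^{1/2},$$

where $C$ is the constant in (3.1). This is at most $r/8$ if $c_3=(32C)^2$.

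By the definition of $\hat f$, and since $V^T\le V$,

$$(P-P_n)(V^T(\hat f,\cdot)-V(f_0,\cdot))\ge e_{V^T}(\hat f,f^*)+\lambda J(\hat f)-a_n.$$

Put $r_l=2^l\delta^2$. Suppose that $e_{V^T}(\hat f,f^*)>\delta^2$, and let $l\ge1$ be the smallest index with $\hat f\in\mathcal F(r_l)$. The right side is then at least $r_l/2-r_l/8$. Hence $S(r_l)\ge ES(r_l)+r_l/4$.

We use Bousquet's inequality [7, Theorem 12.5]. If $S$ is the supremum of $P_ng$ over centered functions with $|g|\le b$ and variance at most $\sigma^2$, then

$$P(S\ge ES+y)\le\exp\Big(-\frac{ny^2}{2\sigma^2+4bES+2by/3}\Big).$$

Here $b=2T$. Since $f_0\in\mathcal F(r_l)$ and $e_{V^T}\le T$ always, Assumption B allows $\sigma^2=4c_2r_l^\beta$. Therefore

$$P\big(S(r_l)\ge ES(r_l)+r_l/4\big)\le\exp\Big(-\frac n{150}\min\Big\{\frac{r_l^{2-\beta}}{c_2},\frac{r_l}T\Big\}\Big)\le\vartheta^{\,l},$$

where $\vartheta$ is the exponential in the statement of the theorem. Summing over $l$ bounds the probability by $\min\{1,\vartheta/(1-\vartheta)\}\le2\vartheta$. The first inequality of the theorem follows from Assumption A. □

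**Proof of Corollary 2:** Assumption B holds with $\beta=0$ and $c_2=T^2$. Take $g_r=0$ and $Q_r=\lambda J/r$, for which $\kappa_r^2=r\kappa^2/\lambda$. Then (C2) holds with $\varepsilon_n^2=c_3\ell^2\Lambda/(n\lambda)$.

For $x\le n$, apply Theorem 3 with $\delta^2=\delta_n^2+75T\sqrt{x/n}$. For $x>n$, the claim follows from $e_{V^T}\le T$ and Assumption A. □

**Proof of Theorem 4:** Form $v_1=\lfloor v/2\rfloor\wedge n$ disjoint pairs from the points of Lemma 1, and let $Y=1$. For each $\omega\in\{1,2\}^{v_1}$, the lemma provides $f^{(\omega)}$ with margin $-1$ at member $\omega_i$ of pair $i$, and margin $1$ at the other member. Let $\mathcal F$ consist of these functions.

Put $\eta=\frac13\sqrt{v_1/n}$. Let $P_\omega$ give mass $(1-\eta)/(2v_1)$ to member $\omega_i$ of pair $i$, and mass $(1+\eta)/(2v_1)$ to the other member.

On $\mathcal F$ we have $V=\chi(1)+(\chi(-1)-\chi(1))L$ almost surely. Hence Assumption A holds as stated, and $f^V=f^{(\omega)}$ under $P_\omega$. Moreover,

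$$e(f^{(\omega')},f^{(\omega)})=\eta\,d_H(\omega,\omega')/v_1,$$

where $d_H$ is the Hamming distance.

If $d_H(\omega,\omega')=1$, the Kullback–Leibler divergence between $P_\omega$ and $P_{\omega'}$ is

$$\frac\eta{v_1}\log\frac{1+\eta}{1-\eta}\le\frac1{3n}.$$

By Pinsker's inequality, the laws of the two samples are within total variation distance $1/2$. Assouad's lemma [23, Theorem 2.12] then gives $\max_\omega E\,d_H(\tilde\omega,\omega)\ge v_1/4$ for every estimate $\tilde\omega$. Thus $\max_\omega E\,e(\tilde f,f^V)\ge\sqrt{v_1/n}/12$, and the bound on $v$ in Lemma 1 completes the proof. □
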